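\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\m}{\Lambda}
\newcommand{\s}{\hfill$\blacksquare$}
\newcommand{\Eev}{\operatorname{E}^{\operatorname{ev}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\QGr}{\operatorname{QGr}}
\newcommand{\Seq}{\operatorname{Seq}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\pf}{\noindent{\bf Proof.} \ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Koszul duality for $d$-Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
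\thanks{{\it Key words and phrases.} $d$-Koszul algebra, even Yoneda algebra, singularity category, BGG correspondence.}

\begin{abstract}
We prove a Bernstein--Gelfand--Gelfand correspondence for $d$-Koszul algebras. The graded singularity category of a finite-dimensional $d$-Koszul algebra $\m$ is dual to the category of compact complexes of sequences $Y^1\to\cdots\to Y^{d-1}$ of sheaves on the noncommutative projective scheme of $\Eev(\m)$. For an arbitrary $d$-Koszul algebra we obtain a full embedding of the part generated by the simple modules. It follows that, for $d\ge3$, the only local self-injective $d$-Koszul algebras are $k$ and $k[x]/(x^d)$.
\end{abstract}
\maketitle

\section*{\bf Introduction}

The central fact about a Koszul algebra is that its modules can be studied through its Yoneda algebra. The first instance is the correspondence of I. N. Bernstein, I. M. Gelfand and S. I. Gelfand \cite{BGG} between the stable category of an exterior algebra and the derived category of projective space. It has been extended to other Koszul algebras by many authors (see e.g. \cite{BGS}, \cite{MS1}, \cite{S}, \cite{Bo}).

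\vskip5pt

The $d$-Koszul algebras of R. Berger \cite{B} and E. L. Green et al. \cite{GMMZ} were designed to extend this theory to relations of degree $d$. For $d\ge 3$ the Yoneda algebra of such an algebra $\m$ carries a higher product (J.-W. He and D.-M. Lu \cite{HL}), and the classical arguments do not apply. Two kinds of substitute are known. First, the even Yoneda algebra $\Eev(\m)$ is Koszul, and the even and odd Ext-modules of a $d$-Koszul module are Koszul over it (\cite{GMMZ}; N. Bian, Y. Ye and P. Zhang \cite{BYZ}). Second, R. Mart\'inez-Villa and M. Saor\'in \cite{MS2} embedded a category of modules over the Yoneda algebra into the category of complexes over $\m$. These results concern abelian categories. They leave open what becomes of the BGG correspondence, and how much of the homological algebra of $\m$ is determined by the Koszul algebra $\Eev(\m)$.

\vskip5pt

We answer both questions. Let $\cS(\m)$ be the triangulated subcategory of the graded singularity category of $\m$ generated by the simple modules. If $\m$ is finite-dimensional, this is the whole singularity category. For a graded algebra $E$, let $\QGr E$ be the category of graded modules modulo torsion. For an abelian category $\mathcal C$, let $\Seq\mathcal C$ be the category of sequences $Y^1\to\cdots\to Y^{d-1}$ in $\mathcal C$, that is, of representations of the linear quiver $\mathbb A_{d-1}$. No noetherian or coherence hypothesis is needed in what follows.

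\vskip5pt

\noindent{\bf Main Theorem.} {\it Let $\m$ be a $d$-Koszul algebra, $d\ge 2$. There is a fully faithful triangle functor
$$\cS(\m)^{\rm op}\longrightarrow D(\Seq\QGr\Eev(\m)),$$
and only the zero object is right orthogonal to its image. If $\m$ is finite-dimensional, the functor is a duality between the graded singularity category of $\m$ and the category of compact objects of $D(\Seq\QGr\Eev(\m))$.}

\vskip5pt

The functor comes from a full embedding of the derived category of finite length modules (Theorem \ref{derived}). It takes a generalized $d$-Koszul module $M$ in the sense of \cite{BYZ} to a chain of epimorphisms starting at $\Eev(M)$ (Proposition \ref{generalized}). Every projective scheme occurs on the right-hand side (Example \ref{variety}).

The quiver $\mathbb A_{d-1}$ is invisible when $d=2$. For $d\ge3$ it imposes a strong restriction.

\vskip5pt

\noindent{\bf Corollary.} {\it Let $d\ge3$, and let $\m\ne k$ be a finite-dimensional local $d$-Koszul algebra. The following are equivalent:

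$(i)$ \ $\m$ is self-injective;

$(ii)$ \ the Betti numbers of the trivial module grow subexponentially;

$(iii)$ \ $\m\cong k[x]/(x^d)$.}

\vskip5pt

Thus exterior algebras and artinian quadratic complete intersections in several variables have no $d$-Koszul analogue with property $(i)$ or $(ii)$. The scarcity of $d$-Koszul algebras of finite global dimension has been studied, by other methods, by A. Kabbaj \cite{K} and S. Nakamura \cite{Na}.

\vskip5pt

Our functor is built from the Koszul $d$-complex of \cite{BDW} and \cite{YZ}. The idea of replacing a $d$-complex by a complex of sequences of length $d-1$ comes from O. Iyama, K. Kato and J. Miyachi \cite{IKM}, although their results are not used in the proofs.

\section{\bf Preliminaries}

\subsection{} Let $k$ be a field and $d\ge2$. An algebra $\m=\bigoplus_{i\ge0}\m_i$ is {\it standardly graded} if $\m_0=k^r$, $\dim_k\m_1<\infty$, and $\m$ is generated by $\m_0$ and $V=\m_1$. Modules are graded left modules unless stated otherwise, and $\Hom$ and $\Ext$ are taken in the category $\Gr\m$ of graded modules. We put $M[n]_i=M_{i-n}$, and write $\Sigma$ for suspension. Complexes are indexed homologically. Unadorned tensor products are over $\m_0$, and $(-)^*$ is the $k$-dual.

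Put $\delta(2n)=nd$ and $\delta(2n+1)=nd+1$. The algebra $\m$ is {\it $d$-Koszul} if the $i$-th term of the minimal projective resolution of $\m_0$ is finitely generated in degree $\delta(i)$ for all $i$. Then $\m=T_{\m_0}(V)/(R)$ for a subbimodule $R\subseteq V^{\otimes d}$. Put
$$K_n=V^{\otimes n}\quad(n<d),\qquad K_n=\bigcap_{i+j=n-d}V^{\otimes i}\otimes R\otimes V^{\otimes j}\quad(n\ge d).$$

\begin{theorem}[\cite{B}, \cite{GMMZ}]\label{koszulcomplex}
The algebra $\m=T_{\m_0}(V)/(R)$ is $d$-Koszul if and only if
$$\cdots\to K_{\delta(2)}\otimes\m\to K_{\delta(1)}\otimes\m\to K_{\delta(0)}\otimes\m$$
is a resolution of the right module $\m_0$. Here the differentials multiply the last factor, or the last $d-1$ factors, of $K_{\delta(i)}$ into $\m$.
\end{theorem}

From now on $\m$ is $d$-Koszul. Since $\Ext^i(M,\m_0[m])$ is dual to $\operatorname{Tor}_i^\m(\m_0,M)_m$, it is the $i$-th cohomology of the complex
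\begin{equation}\label{ext}
0\to (K_{\delta(0)}\otimes M_{m-\delta(0)})^*\to (K_{\delta(1)}\otimes M_{m-\delta(1)})^*\to\cdots.
\end{equation}
The even Yoneda algebra is $\Eev(\m)=\bigoplus_{n\ge0}\Ext^{2n}(\m_0,\m_0[nd])$, graded by $n$.

\subsection{} Let $\cL$ be the category of modules $M$ such that all $M_j$ are finite-dimensional and $M_j=0$ for $j\ll0$. It is abelian with enough projectives, and its Ext-groups are those of $\Gr\m$. Let $\per\m\subseteq D^b(\cL)$ be given by the bounded complexes of finitely generated projective modules. We write $\Hom_{\rm sg}$ for morphisms in $D^b(\cL)/\per\m$, and $\cS(\m)$ for the full triangulated subcategory of this quotient generated by the simple modules. If $\m$ is finite-dimensional, then $\cS(\m)=D^b(\gr\m)/\per\m$, where $\gr\m$ consists of the finitely generated modules.

The next lemma is standard; compare \cite{Bu} and \cite{C}.

\begin{lemma}\label{sing}
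$(i)$ \ If $N$ is a simple module and $M\in D^b(\cL)$, then
$$\Hom_{\rm sg}(M,N)=\varinjlim_j\Hom(M,\Sigma^j\Omega^jN).$$

$(ii)$ \ If $\m$ is finite-dimensional, then idempotents split in $\cS(\m)$.
\end{lemma}

\pf $(i)$ \ The maps $N\to\Sigma^j\Omega^jN$ have perfect cones, so the right-hand side maps to the left-hand side. As a functor of $M$, the right-hand side is cohomological and vanishes on $\per\m$. Hence it inverts morphisms with perfect cone, and the calculus of fractions shows that the map is bijective.

$(ii)$ \ Each object is a suspension of a module $M\in\gr\m$, and its endomorphism ring is the direct limit of the stable endomorphism rings of the $\Omega^jM$. An idempotent therefore comes from a stable idempotent of some $\Omega^jM$. This lifts to an idempotent of the finite-dimensional algebra $\operatorname{End}(\Omega^jM)$, which splits. \s

\subsection{} Let $B$ be a standardly graded algebra. A $B$-module is {\it torsion} if each of its elements is killed by some $B_{\ge n}$. The torsion modules form a localizing subcategory of $\Gr B$, with quotient $\QGr B$. Put $B^{(d)}=\bigoplus_nB_{nd}$. Part $(ii)$ below goes back to A. B. Verevkin \cite{V}.

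\begin{lemma}\label{veronese}
$(i)$ \ If $Y_m=0$ for all large $m$ in one residue class modulo $d$, then $Y$ is torsion.

$(ii)$ \ The functor $Y\mapsto\bigoplus_nY_{nd}$ induces an equivalence $\QGr B\cong\QGr B^{(d)}$.
\end{lemma}

\pf Since $B_{\ge n}=BB_n$, a homogeneous element is torsion as soon as it is killed by one $B_n$. This gives $(i)$, and shows that $Y$ is torsion if and only if $\bigoplus_nY_{nd}$ is. The functor $\Gr B\to\Gr B^{(d)}$ is exact, and its right adjoint, coinduction, is fully faithful. Thus $\Gr B\to\QGr B^{(d)}$ is exact, has a fully faithful right adjoint, and has the torsion modules as its kernel. This proves $(ii)$. \s

\vskip5pt

Put $\cD=D(\Seq\Gr B)$, and let $\cD_t$ consist of the complexes $Y$ for which every $Y^l$ has torsion homology. The category $\Seq\QGr B$ is a Gabriel quotient of the Grothendieck category $\Seq\Gr B$. Hence the canonical functor
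$$\pi:\cD\to\overline\cD:=D(\Seq\QGr B)$$
identifies $\overline\cD$ with the Verdier quotient $\cD/\cD_t$. It preserves coproducts and has a fully faithful right adjoint, the derived section functor.

For an object $P$ of an abelian category, let $P^{\ge l}$ be the sequence with $P$ in the places $l,\dots,d-1$, joined by identity maps, and $0$ elsewhere. We set $P^{\ge d}=0$. Then $\Hom(P^{\ge l},Y)=\Hom(P,Y^l)$, so $P^{\ge l}$ is projective if $P$ is. A superscript $c$ will denote the subcategory of compact objects.

\begin{lemma}\label{compact}
An object $Y\in\overline\cD$ is compact if and only if every $Y^l$ is compact in $D(\QGr B)$. The map $[Y]\mapsto([Y^1],\dots,[Y^{d-1}])$ is an isomorphism
$$K_0(\overline\cD^{\,c})\cong K_0(D(\QGr B)^c)^{d-1}.$$
\end{lemma}

\pf The functor $Y\mapsto Y^l$ has the left adjoint $P\mapsto P^{\ge l}$, and a right adjoint which puts $P$ in the places $1,\dots,l$. All three functors are exact and preserve coproducts. Hence $Y\mapsto Y^l$ and $P\mapsto P^{\ge l}$ preserve compactness. Every $Y$ has a finite filtration with quotients $(Y^l)^{\ge l}/(Y^l)^{\ge l+1}$, and both assertions follow. \s

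\section{\bf The duality functor}

\subsection{} Choose a basis of $V$ consisting of arrows $\alpha$, so that $T_{\m_0}(V)$ is a path algebra. Give $V^{\otimes n}$ the bilinear form for which the paths are orthonormal. From now on
$$B=T_{\m_0}(V)/(R^\perp).$$
The form identifies $B_n$ with $K_n^*$.

Let $M\in\cL$. Regard $M_j^*$ as a left $\m_0$-module placed in degree $j$. Then $X(j)=B\otimes M_j^*$ is a finitely generated projective $B$-module, generated in degree $j$. Define
$$\partial:X(j)\to X(j-1),\qquad b\otimes f\mapsto\sum_\alpha b\alpha\otimes f\alpha,$$
where $(f\alpha)(x)=f(\alpha x)$. The sum $\sum p\otimes_kp$ over the paths of length $d$ lies in $R^\perp\otimes_kV^{\otimes d}+V^{\otimes d}\otimes_kR$, so $\partial^d=0$. In internal degree $m$ we have
\begin{equation}\label{degree}
X(j)_m=(K_{m-j}\otimes M_j)^*,
\end{equation}
and $\partial$ is the transpose of the map which multiplies the last factor of $K_{m-j+1}$ into $M$.

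For $1\le l\le d-1$, let $C^l$ be the complex
$$\cdots\to X(nd)\xrightarrow{\ \partial^l\ }X(nd-l)\xrightarrow{\ \partial^{d-l}\ }X(nd-d)\to\cdots,$$
with $X(nd)$ in homological degree $2n$. There is a chain map $C^l\to C^{l+1}$ which is the identity in even degrees and $\partial$ in odd degrees. Put
$$FM=(C^1\to C^2\to\cdots\to C^{d-1}).$$
This is an exact contravariant functor from $\cL$ to complexes over $\Seq\Gr B$. Taking total complexes extends it to a triangle functor
$$F:D^b(\cL)^{\rm op}\to\cD.$$
The definition gives
\begin{equation}\label{shift}
F(M[d])=\Sigma^2(FM)[d]
\end{equation}
and
\begin{equation}\label{simples}
F(\m_0[m])=\begin{cases}\Sigma^{2n}B[m]^{\ge1}, & m=nd,\\
\Sigma^{2n-1}\big(B[m]^{\ge l}/B[m]^{\ge l+1}\big), & m=nd-l,\ \ 1\le l\le d-1.\end{cases}
\end{equation}

\begin{lemma}\label{model}
For $M\in\cL$, the complex $FM$ has a projective resolution whose term in homological degree $p$ is a finite sum of objects $X(j)^{\ge l}$ with $|p-2j/d|\le2$.
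\end{lemma}

\pf The module $X(j)$ occurs in $FM$ only in a degree $p$ with $|p-2j/d|\le1$. Every sequence $Y$ has a functorial exact sequence
$$0\to\bigoplus_l(Y^l)^{\ge l+1}\to\bigoplus_l(Y^l)^{\ge l}\to Y\to0.$$
Apply this to the terms of $FM$ and take the total complex. \s

\subsection{} For $Y\in\cD$ put $Y^d=0$, and define complexes $W^l(Y)$ of $B$-modules by the triangles
\begin{equation}\label{fibre}
W^l(Y)\to Y^l\to Y^{l+1}\to\Sigma W^l(Y),\qquad 1\le l\le d-1.
\end{equation}

\begin{lemma}\label{hom}
$(i)$ \ For $Y\in\cD$ and $i\in\mathbb Z$ we have
$$\Hom(F(\m_0[m]),\Sigma^iY)=\begin{cases}H_{2n-i}(Y^1)_m, & m=nd,\\ H_{2n-1-i}(W^l(Y))_m, & m=nd-l,\ \ 1\le l\le d-1.\end{cases}$$

$(ii)$ \ For $M\in\cL$ there is an isomorphism, natural in $M$,
$$\Hom(F(\m_0[m]),\Sigma^iFM)\cong\Ext^i(M,\m_0[m]).$$
\end{lemma}

\pf Part $(i)$ follows from \eqref{simples} and $\Hom(B[m]^{\ge l},Y)=Y^l_m$.

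For $(ii)$, we claim that in each case the relevant complex is homotopy equivalent, naturally in $M$ and up to signs, to
$$\cdots\to X(m)\xrightarrow{\ \partial\ }X(m-1)\xrightarrow{\ \partial^{d-1}\ }X(m-d)\xrightarrow{\ \partial\ }X(m-d-1)\to\cdots,$$
with $X(m)$ in the degree corresponding to $i=0$. This is clear for $m=nd$, where the complex is $C^1$, and for $l=d-1$, where it is $C^{d-1}$.

For $l\le d-2$, cancel the identity components in the mapping cone of $C^l\to C^{l+1}$. In $W^l(FM)$ there remain $X(ad-l)$ in degree $2a-1$ and $X(ad-l-1)$ in degree $2a-2$, for $a\in\mathbb Z$. The differentials are $\pm\partial$ and $\pm\partial^l\partial^{d-l-1}$. This proves the claim.

By \eqref{degree}, the part of internal degree $m$ of the displayed complex is \eqref{ext}. \s

\begin{lemma}\label{torsion}
Let $Y\in\cD$. If $\Hom(F(\m_0[m]),\Sigma^iY)=0$ for all $i$ and all large $m$, then $Y\in\cD_t$. In particular $F(\per\m)\subseteq\cD_t$.
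\end{lemma}

\pf By Lemma \ref{hom}$(i)$, the homology of $W^l(Y)$ vanishes in all large internal degrees congruent to $-l$. It is therefore torsion, by Lemma \ref{veronese}$(i)$. Descending induction on $l$ in \eqref{fibre} gives $Y\in\cD_t$. If $P$ is a finitely generated projective module, then $Y=FP$ satisfies the hypothesis by Lemma \ref{hom}$(ii)$. \s

\subsection{} We can now prove the duality at the level of derived categories.

\begin{theorem}\label{derived}
Let $M,N\in\cL$, and assume that one of them has finite length. Then $F$ induces bijections
$$\theta^i:\Ext^i(M,N)\to\Hom(FN,\Sigma^iFM),\qquad i\in\mathbb Z.$$
In particular, $F$ is fully faithful on the triangulated subcategory of $D^b(\cL)$ generated by the simple modules.
\end{theorem}

\pf First let $N=\m_0[m]$. The maps $\theta^i$ form a morphism of cohomological $\delta$-functors of $M$. By Lemma \ref{hom}$(ii)$, the target vanishes for $i<0$, and it vanishes on projective modules for $i>0$. The same lemma identifies $\theta^0$ with a natural endomorphism of $\Hom(-,N)$, which by Yoneda's lemma is induced by an element of $\operatorname{End}(N)=k^r$. By \eqref{simples}, $F$ kills no primitive idempotent of $\operatorname{End}(N)$, so this element is invertible. Thus $\theta^0$ is bijective, and dimension shifting shows that every $\theta^i$ is. Passing to direct summands and extensions, we get the assertion for all $N$ of finite length.

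Now let $M$ have finite length, let $N$ be arbitrary, and fix $i$. Since $M$ has a resolution by finitely generated projective modules, $\Ext^i(M,N_{\ge n})=0$ for $n\gg0$. By Lemma \ref{model}, the lowest homological degree of $F(N_{\ge n})$ tends to infinity with $n$, while $FM$ is bounded. Hence also $\Hom(F(N_{\ge n}),\Sigma^iFM)=0$ for $n\gg0$. The same holds for $i+1$. So neither side of $\theta^i$ changes when $N$ is replaced by $N/N_{\ge n}$ with $n$ large, and this module has finite length. \s

\begin{remark}\label{identify}
By Theorem \ref{derived} and \eqref{simples},
$$\Ext^{2n}(\m_0,\m_0[nd])\cong\Hom_{\Gr B}(B[nd],B)=B_{nd}.$$
The functor $F$ reverses composition, and $B$ acts on itself here by right multiplication. In view of \eqref{shift} we get an isomorphism of graded algebras $\Eev(\m)\cong B^{(d)}$, known from \cite{GMMZ}. By Lemma \ref{veronese}$(ii)$ we may therefore identify $\QGr B$ with $\QGr\Eev(\m)$.
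\end{remark}

In \cite{BYZ}, a module $M$ with a resolution by finitely generated projective modules is called {\it generalized $d$-Koszul} if the $2n$-th term is generated in degree $nd$, and the $(2n+1)$-th term in degrees strictly between $nd$ and $nd+d$. It is {\it $d$-Koszul} if the $i$-th term is generated in degree $\delta(i)$. For such modules put $\Eev(M)=\bigoplus_n\Ext^{2n}(M,\m_0[nd])$.

\begin{proposition}\label{generalized}
If $M$ is generalized $d$-Koszul, then $\pi FM$ is concentrated in homological degree $0$. It is a chain of epimorphisms in $\QGr\Eev(\m)$ whose first term is the image of $\Eev(M)$. If $M$ is $d$-Koszul, these epimorphisms are isomorphisms.
\end{proposition}

\pf Let $m=nd-l$ with $1\le l\le d-1$. By Lemma \ref{hom},
$$H_p(W^l(FM))_m\cong\Ext^{2n-1-p}(M,\m_0[m]).$$
This is zero for $p\ne0$. If $M$ is $d$-Koszul and $l\le d-2$, it is zero for all $p$. Now apply Lemma \ref{veronese}$(i)$ and the triangles \eqref{fibre}. Finally, Theorem \ref{derived} and Lemma \ref{hom}$(i)$ identify $\bigoplus_nH_0(C^1)_{nd}$ with $\Eev(M)$ as a module over $\Eev(\m)$. \s

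\section{\bf Proofs of Main Theorem and Corollary}

\subsection{} Fix a simple module $N$, concentrated in degree $a$, and put
$$Z_j=F(\Sigma^j\Omega^jN)=\Sigma^{-j}F(\Omega^jN).$$
By Lemma \ref{torsion}, the maps $\cdots\to Z_1\to Z_0=FN$ have cones in $\cD_t$. So for $Y\in\cD$ there is a natural map
\begin{equation}\label{phi}
\Phi(Y):=\varinjlim_j\Hom_\cD(Z_j,Y)\longrightarrow\Hom_{\overline\cD}(\pi FN,\pi Y).
\end{equation}
Call $Y$ {\it left bounded} if $H_p(Y)=0$ for $p\gg0$.

\begin{lemma}\label{key}
The map \eqref{phi} is bijective if $Y$ is left bounded. If $\m$ is finite-dimensional, it is bijective for every $Y$.
\end{lemma}

\pf The module $\Omega^jN$ is generated in degree $a+\delta(j)$, and $|2\delta(j)/d-j|\le1$. By Lemma \ref{model}, we may represent each $Z_j$ by a complex of finitely generated projective objects with the following properties.

\vskip3pt
(a) All terms are generated in internal degrees at least $a+\delta(j)$.

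(b) The terms vanish in homological degrees less than $c$, where $c$ does not depend on $j$.

(c) If $\m$ is finite-dimensional, the terms also vanish in homological degrees greater than $c'$, where $c'$ does not depend on $j$.
\vskip3pt

\noindent For (c), note that if $\m_{>s}=0$, then $\Omega^jN$ vanishes in degrees greater than $a+\delta(j)+s$.

\vskip3pt

We claim that $\Phi(T)=0$ for $T\in\cD_t$, provided that $T$ is left bounded or $\m$ is finite-dimensional. By (b), discarding the homology of $T$ in degrees less than $c$ does not change $\Phi(T)$. In case (c) we may also discard the homology in degrees greater than $c'$. So we may assume that $T$ has bounded homology. Since $\Phi$ is a homological functor, we may then assume that $T=\Sigma^pT_0$, where $T_0$ is a sequence of torsion modules.

A morphism $Z_j\to\Sigma^pT_0$ is given by a map to $T_0$ from a finitely generated term of $Z_j$. The image $T'$ of this map is finitely generated and torsion, hence finite-dimensional. By (a), $\Hom(Z_{j'},\Sigma^pT')=0$ for $j'\gg0$. So the morphism vanishes in the direct limit, which proves the claim.

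\vskip3pt

Call a morphism $Y\to Y'$ {\it admissible} if its cone lies in $\cD_t$ and, when $\m$ is infinite-dimensional, is left bounded. By the claim, $\Phi$ inverts admissible morphisms.

Every morphism $Y\to Y''$ with cone in $\cD_t$ can be composed with a morphism $Y''\to Y'$ so as to become admissible. This needs proof only when $\m$ is infinite-dimensional, in which case $H_p(Y)=0$ for all $p$ greater than some $e$. Complete $Y\to Y''$ to a triangle $T\to Y\to Y''\to\Sigma T$. Then $T\to Y$ factors through the truncation $\tau_{\le e}T\in\cD_t$, and we let $Y'$ be the cone of $\tau_{\le e}T\to Y$.

It follows that every morphism $\pi FN\to\pi Y$ is a fraction $Z_0\to Y'\leftarrow Y$ with $Y\to Y'$ admissible. Its numerator defines an element of $\Phi(Y')\cong\Phi(Y)$, so \eqref{phi} is surjective. If $Z_j\to Y$ vanishes in $\overline\cD$, then its composite with some admissible $Y\to Y'$ is zero. Its class in $\Phi(Y)\cong\Phi(Y')$ is then zero, so \eqref{phi} is injective. \s

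\subsection{\bf Proof of Main Theorem} By Lemma \ref{torsion}, $\pi F$ induces a triangle functor $\overline F:\cS(\m)^{\rm op}\to\overline\cD$. By Remark \ref{identify}, $\overline\cD=D(\Seq\QGr\Eev(\m))$.

Let $M$ and $N$ be simple modules. The complex $FM$ is bounded. Lemma \ref{sing}$(i)$, Theorem \ref{derived} and Lemma \ref{key} give in turn
\begin{align*}
\Hom_{\rm sg}(\Sigma^{-i}M,N)&=\varinjlim_j\Hom(\Sigma^{-i}M,\Sigma^j\Omega^jN)\\
&\cong\varinjlim_j\Hom_\cD(Z_j,\Sigma^iFM)\cong\Hom_{\overline\cD}(\overline FN,\Sigma^i\overline FM).
\end{align*}
The composite is the map induced by $\overline F$. Since the simple modules generate $\cS(\m)$, the functor $\overline F$ is fully faithful.

Suppose that $Y\in\overline\cD$ is right orthogonal to the image of $\overline F$. Let $Y'$ be its image under the right adjoint of $\pi$. Then $\Hom(F(\m_0[m]),\Sigma^iY')=0$ for all $m$ and $i$. By Lemma \ref{torsion}, $Y'\in\cD_t$, so $Y\cong\pi Y'=0$.

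Now let $\m$ be finite-dimensional. Each $Z_j$ is a bounded complex of finitely generated projective objects, so $\Phi$ commutes with coproducts. The functor $\pi$ is essentially surjective and preserves coproducts. Hence Lemma \ref{key} shows that $\overline FN$ is compact for each simple module $N$. These objects thus form a set of compact generators of $\overline\cD$. In a compactly generated category, the compact objects form the thick subcategory generated by any set of compact generators (A. Neeman \cite{Ne}). The essential image of $\overline F$ is a triangulated subcategory, and it is closed under direct summands by Lemma \ref{sing}$(ii)$. So it equals $\overline\cD^{\,c}$. \s

\subsection{} Let $\m$ be finite-dimensional, and let $q$ act on Grothendieck groups by the shift $[1]$. Then $K_0(\cS(\m))$ is the cokernel of the graded Cartan matrix of $\m$ over $\mathbb Z[q^{\pm1}]$.

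\begin{proposition}\label{cartan}
If $\m$ is finite-dimensional, then $K_0(\cS(\m))$, regarded as a module over $\mathbb Z[q^{\pm d}]$, is a direct sum of $d-1$ isomorphic modules.
\end{proposition}

\pf Apply Main Theorem and Lemma \ref{compact}. By \eqref{shift}, $q^d$ acts on each of the $d-1$ summands by the shift $[d]$ of $B$-modules. \s

\subsection{\bf Proof of Corollary} The algebra $k[x]/(x^d)$ is self-injective, and all its Betti numbers are $1$. So $(iii)$ implies $(i)$ and $(ii)$.

For the converses, let $H(t)=\sum_n(\dim\m_n)t^n$, and let $s$ be its degree. Write
$$H(t)=\sum_{j=0}^{d-1}t^jH_j(t^d),\qquad h_j=H_j(1).$$
Since $\m\ne k$, we have $\m_j=V^{\otimes j}\ne0$ for $j<d$. So every $h_j$ is positive.

\vskip3pt

{\it The $h_j$ have no common prime factor.} We have $K_0(\cS(\m))=\mathbb Z[q^{\pm1}]/(H(q))$. If a prime $p$ divides every $h_j$, then
$$K_0(\cS(\m))\big/(p,\,q^d-1)K_0(\cS(\m))=\mathbb F_p[q]/(q^d-1),$$
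which has dimension $d$ over $\mathbb F_p$. By Proposition \ref{cartan} this dimension is divisible by $d-1$. That is impossible for $d\ge3$.

\vskip3pt

{\it The $h_j$ form a geometric progression.} Put $f(u)=\sum_n(\dim K_{nd})u^n$ and $g(u)=\sum_n(\dim K_{nd+1})u^n$. Theorem \ref{koszulcomplex} gives
\begin{equation}\label{euler}
H(t)\,\big(f(t^d)-t\,g(t^d)\big)=1.
\end{equation}
Comparing the terms of degree congruent to $j$, we get $H_jf=H_{j-1}g$ for $1\le j\le d-1$. Hence $H_j^2f=H_jH_{j-1}g=H_{j-1}H_{j+1}f$ for $1\le j\le d-2$. We cancel $f$ and evaluate the resulting identity of polynomials at $1$, obtaining $h_j^2=h_{j-1}h_{j+1}$.

\vskip3pt

Together, the two statements give coprime positive integers $\beta,\gamma$ with
\begin{equation}\label{progression}
h_j=\beta^{\,d-1-j}\gamma^{\,j},\qquad 0\le j\le d-1.
\end{equation}

Each of $(i)$ and $(ii)$ implies $t^sH(t^{-1})=H(t)$. In case $(i)$, this holds because $\m^*$ is a shift of $\m$. In case $(ii)$, the series $f$ and $g$ converge in the open unit disc, so by \eqref{euler} $H$ has no zero there. The product of the absolute values of its zeros is $1/\dim\m_s\le1$. Hence $H$ is monic and all its zeros lie on the unit circle. As $H$ is real, the identity follows.

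Thus $h_j=h_{s-j}$, with indices read modulo $d$. If $\beta\ne\gamma$, the $h_j$ are distinct by \eqref{progression}. Then $j\equiv s-j\pmod d$ for both $j=0$ and $j=1$, contrary to $d\ge3$. Therefore $\beta=\gamma=1$ and $\dim\m=d$. Since $\m_j\ne0$ for $j<d$, we conclude that $\m\cong k[x]/(x^d)$. \s

\begin{remark}
Formula \eqref{progression} holds for every finite-dimensional local $d$-Koszul algebra $\m\ne k$ with $d\ge3$. The truncated tensor algebras give $\beta=1$ and $\gamma=\dim V$. We have not been able to decide whether there are other such algebras. Nor have we classified the non-local self-injective $d$-Koszul algebras, although Main Theorem and Proposition \ref{cartan} apply to them.
\end{remark}

\subsection{} We close with two families of examples.

\begin{example}
Let $Q$ be a finite quiver, and let $\m$ be the quotient of $kQ$ by the paths of length $d$. Then $\m$ is $d$-Koszul and $B=kQ$. So the graded singularity category of $\m$ is dual to $D(\Seq\QGr kQ)^c$. For $d=2$, compare \cite{S} and \cite{C}.
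\end{example}

\begin{example}\label{variety}
Let $A=T(V^*)/(U^\perp)$ be a connected Koszul algebra, where $U\subseteq V\otimes V$. In $V^{\otimes n}$ put $U_i=V^{\otimes i-1}\otimes U\otimes V^{\otimes n-i-1}$. Let
$$R=U_1\cap\cdots\cap U_{d-1}\subseteq V^{\otimes d},\qquad \m=T(V)/(R).$$
We check that $\m$ is $d$-Koszul; this is a case of the distributivity criterion of \cite{B}.

Since $A$ is Koszul, $V^{\otimes n}$ has a basis such that each $U_i$ is spanned by a subset of it \cite[Chapters 1 and 2]{PP}. In internal degree $n\ge1$, the complex of Theorem \ref{koszulcomplex} consists of subquotients of $V^{\otimes n}$, with maps induced by the identity. It therefore splits into summands indexed by the basis vectors $v$. Let $c\le n$ be maximal with $v\in U_1\cap\cdots\cap U_{c-1}$. If $v$ lies in a copy of $R$ situated after the $c$-th tensor factor, its summand is zero. Otherwise $v$ contributes to $K_{\delta(i)}\otimes\m_{n-\delta(i)}$ exactly when $c-d<\delta(i)\le c$. This holds for two consecutive values of $i$, so the summand is exact.

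We have $B_n=A_n$ for $n\ge d$, and hence $\QGr B\cong\QGr A$. Now let $A$ be a Koszul homogeneous coordinate ring of a projective scheme $X$; every projective scheme has one, by passing to a high Veronese subring \cite[Chapter 3]{PP}. Then $\QGr A=\operatorname{Qcoh}X$. By \eqref{simples} and Lemma \ref{compact}, the images of the simple modules are compact. So Main Theorem and \cite{Ne} show that, up to direct summands, $\cS(\m)$ is dual to the category of $\mathbb A_{d-1}$-diagrams of perfect complexes on $X$.

If $k$ is infinite and $A$ is a polynomial ring, then
$$\m=T(V)/(v^{\otimes d}\mid v\in V)$$
and $X$ is projective space. For $d=2$, this is the exterior algebra and the correspondence of \cite{BGG}.
\end{example}

\end{document}
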